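\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Mb}{\mathbb M_\beta}
\newcommand{\Sbeta}{\mathbb S_\beta}
\newcommand{\vN}{\mathfrak W_\beta}
\newcommand{\h}{\mathbf h}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\w}{\mathbf w}
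\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\epsilon}

\begin{document}

\title[Sharp ultraviolet thresholds for relative entropies]{Sharp ultraviolet thresholds for Araki and R\'enyi relative entropies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper extends D'Angelo's renormalisation group bound on the Araki relative entropy of KMS states to the Petz-R\'enyi relative entropies. The new bound needs no convexity, accepts approximate solutions of the Polchinski equation, and gains one power of the length at every short scale. It is applied, together with lower bounds, to the massive Sine-Gordon model with a spatial cutoff, for $\alpha^2<8\pi$ and every non-zero coupling. The Araki relative entropy is bounded in the ultraviolet limit if and only if $\alpha^2<4\pi$, and the R\'enyi entropies of order less than one if and only if $\alpha^2<6\pi$. Below $6\pi$, the Lorentzian KMS states converge in norm to a faithful normal state, and their dynamics converge. From $6\pi$ on, every limit state on the Weyl algebra is non-regular.
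\end{abstract}

\maketitle

\section{Introduction}

An interacting bosonic field in thermal equilibrium can be described by a probability measure on Euclidean fields, or by a state on the algebra of canonical commutation relations. With an ultraviolet cutoff, the two descriptions are equivalent by the work of Klein and Landau~\cite{KL}. They need not react in the same way when the cutoff is removed, because the measure records the field at all Euclidean times, while the state is determined on a Cauchy surface.

Relative entropy makes the comparison with the free field quantitative. D'Angelo~\cite{DA} recently bounded the Araki relative entropy between a free and an interacting KMS state, by means of the renormalisation group (RG) criterion of Bauerschmidt, Bodineau and Dagallier~\cite{BB,BBD}. For the Sine-Gordon interaction $z\cos(\alpha\varphi)$, he obtained a bound uniform in the cutoff for $\alpha^2<4\pi$ and small $|z|$. He proposed the range $\alpha^2<6\pi$ as the next step, and pointed out that the Lorentzian state would first have to be constructed there.

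In this paper we strengthen the general bound and settle the Sine-Gordon problem for every coupling. The uniform bound on the Araki relative entropy is false from $4\pi$ on. It survives for the R\'enyi relative entropies exactly up to $6\pi$, and the same estimates construct the missing state.

\subsection{The relativistic bosonic field and R\'enyi relative entropies}

Let $\vN$ be the Weyl von Neumann algebra of the Klein-Gordon field of mass $m>0$ on $d$-dimensional Minkowski spacetime, in the GNS representation of the Gaussian KMS state $\omega=(\Omega,\,\cdot\,\Omega)$ at inverse temperature $\beta$. We write $L$ for the Liouvillean and $J$ for the modular conjugation. The associated Euclidean field $\varphi$ on $\Mb\equiv\Sbeta\times\R^{d-1}$ has the centred Gaussian law $\mu$ with covariance
\[
C\equiv P^{-1},\qquad P\equiv-\partial_\tau^2+\h^2,\qquad \h^2\equiv-\Delta_x+m^2 .
\]
The bounded functions of $\varphi(0,\cdot)$ form an Abelian subalgebra $\vN^+\subset\vN$.

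A real function $K$ of $\varphi(0,\cdot)$ is \emph{admissible} if $K\in L^r(\mu)$ and $e^{-\beta K}\in L^{r'}(\mu)$, where $2<r\le\infty$ and $1/r+1/r'=1/2$. Such a $K$ defines a KMS state $\omega_K$ for the dynamics generated by $L+K$. For $I\subset\Sbeta$, set
\[
V_I\equiv\int_IK(\varphi(\tau,\cdot))\dd\tau,\qquad V\equiv V_{\Sbeta},\qquad Z\equiv\E e^{-V},\qquad \nu\equiv Z^{-1}e^{-V}\mu .
\]

Let $\psi,\chi$ be normal states with vectors $\Psi,X$ in the natural cone, and let $\psi$ be faithful. The relative modular operator is determined by $\Delta_{X,\Psi}^{1/2}A\Psi=JA^*X$ on the core $\vN\Psi$. The \emph{Petz-R\'enyi relative entropy} of order $s\in(0,1)$ is
\[
S_s(\psi|\chi)\equiv\frac{1}{s-1}\log Q_s(\psi|\chi),\qquad Q_s(\psi|\chi)\equiv\big\|\Delta_{X,\Psi}^{(1-s)/2}\Psi\big\|^2 .
\]
For density matrices, $Q_s=\operatorname{Tr}\psi^s\chi^{1-s}$. We use two standard facts~\cite{Petz,Hiai}. First, $S_s$ increases to the Araki relative entropy $S_1\equiv S$ as $s\uparrow1$. Secondly, $Q_s(\psi|\chi)=Q_{1-s}(\chi|\psi)$. It is therefore enough to treat $s\ge1/2$, with both orderings of the states.

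\subsection{Approximate RG flows and the entropy bound}

Let $C=\int_0^\infty\dot C_t\dd t$, where the $\dot C_t$ are positive bounded operators on $L^2(\Mb)$ whose kernels are smooth and depend continuously on $t>0$. Put $C_t\equiv\int_0^t\dot C_r\dd r$. Given a white noise $\mathrm dB$ on $(0,\infty)\times\Mb$ with law $\PP$, define
\[
\varphi_t\equiv\int_t^\infty\dot C_r^{1/2}\dd B_r ,
\]
so that $\varphi=\varphi_0$ has law $\mu$. Let $\mathcal F_t$ be generated by the noise on $[t,\infty)$. All stochastic integrals are It\^o integrals in the direction of decreasing $t$. For a predictable process $u$ with values in $L^2(\Mb)$, write
\[
\mathcal E(u)\equiv\exp\Big(-\int_0^\infty(u_t,\mathrm dB_t)-\frac12\int_0^\infty\|u_t\|^2\dd t\Big).
\]

\begin{definition}
The process $u$ is an \emph{approximate RG flow} for $K$ if $\int(u_t,\mathrm dB_t)$ is a BMO martingale and
\begin{equation}\label{eq:flow}
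e^{-V(\varphi_0)}=e^{R}\,\mathcal E(u)
\end{equation}
for a bounded random variable $R$. Its \emph{defect} is the essential oscillation $\mathfrak d\equiv\osc R$.
\end{definition}

The BMO condition holds, for example, when $\int_0^\infty\|u_t\|^2\dd t$ is bounded. For the interactions treated in~\cite{DA}, let $V_t$ be the solution of the Polchinski equation. Then $e^{-V_t(\varphi_t)}=\E[e^{-V}|\mathcal F_t]$ is a martingale bounded above and away from zero. By the Clark-Ocone formula, the \emph{exact flow} $u_t=\dot C_t^{1/2}\nabla V_t(\varphi_t)$ satisfies the definition with $\mathfrak d=0$.

For an integer $n\ge2$, let $\tau_j\equiv j\beta/n$. Denote by $\Pi_{n,t}$ the orthogonal projection in $L^2(\Mb)$ onto the closed span of
\[
\dot C_t^{1/2}(\delta_{\tau_j}\otimes f),\qquad 0\le j<n,\quad f\in C_c^\infty(\R^{d-1}).
\]
It selects the part of the noise at scale $t$ which is visible on $n$ time slices.

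\begin{theorem}[RG bound on time slices]\label{thm:general}
Let $K$ be admissible, let $u$ be an approximate RG flow with defect $\mathfrak d$, and set $b_{n,t}\equiv\esssup\|\Pi_{n,t}u_t\|$. For every $n\ge2$ and $T\in[0,\infty]$,
\begin{align}
S_{1-1/n}(\omega|\omega_K)&\le\frac12\int_0^Tb_{n,t}^2\dd t+\frac12\int_T^\infty\E\|u_t\|^2\dd t+\mathfrak d,\label{eq:main1}\\
S_{1-1/n}(\omega_K|\omega)&\le\int_0^\infty b_{n,t}^2\dd t+2\mathfrak d.\label{eq:main2}
\end{align}
For the heat-kernel decomposition $\dot C_t=e^{-tP}$,
\begin{equation}\label{eq:gain}
\|\Pi_{n,t}u_t\|^2\le\min\{\beta,4n\sqrt t\}\,\esssup_\tau\|u_t(\tau,\cdot)\|^2_{L^2(\R^{d-1})}.
\end{equation}
\end{theorem}

To compare with~\cite{DA}, take the exact flow and assume the multiscale Bakry-\'Emery criterion $\dot C_t\Hess V_t\,\dot C_t-\frac12\ddot C_t\ge\dot\lambda_t\dot C_t$ for $t>T$ only. The Bochner estimate of~\cite[Sec.~6.3]{DA} bounds the second term in~\eqref{eq:main1} by
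\[
\frac1{2\gamma_T}\E\big[\dot C_T(\nabla V_T,\nabla V_T)(\varphi_T)\big],\qquad\frac1{\gamma_T}\equiv\int_T^\infty e^{-2(\lambda_t-\lambda_T)}\dd t .
\]
Thus~\cite[Theorem~1.1]{DA} is recovered for $T=0$, $\mathfrak d=0$ and $n\to\infty$. The improvement concerns the scales below $T$. There no Hessian bound is required, and the length $\beta$ of the thermal circle is replaced by $4n\sqrt t$.

We now take $d=2$ and $\dot C_t=e^{-tP}$. Fix a smooth probability density $f$ supported in $[-1,1]$ and a normal-ordering scale $t_0>0$. For $0<\eps\le1$, set $f_\eps\equiv\eps^{-1}f(\cdot/\eps)$ and $\varphi^\eps(\tau,x)\equiv\varphi(\tau,f_\eps(\cdot-x))$. Let $\Gamma_t(\x-\y)$ be the covariance of $\alpha\zeta^\eps(\x)$ and $\alpha\zeta^\eps(\y)$, where $\zeta$ has covariance $C_t$. For $z\in\R$ and $g\in C_c^\infty(\R)$ with $0\le g\le1$, the Sine-Gordon Hamiltonian of~\cite{DA} is
\[
K_\eps\equiv z\,e^{\Gamma_{t_0}(0)/2}\int_\R g(x)\cos(\alpha\varphi^\eps(0,x))\dd x .
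\]
Our RG time is half of the one used there. With $\kappa\equiv\alpha^2/4\pi$, define
\[
\Lambda_\eps(\eta)\equiv\int_0^1\min\Big\{1,\frac r\eta\Big\}\frac{r\dd r}{(r\vee\eps)^{2\kappa}},\qquad 0\le\eta\le1,\quad0\le\eps\le1,
\]
where the minimum is $1$ if $\eta=0$. Then $\frac13\le\Lambda_\eps(1)\le\Lambda_\eps(\eta)\le\eta^{-1}\Lambda_\eps(1)$, and
\[
\Lambda_\eps(0)\asymp\begin{cases}1,&\alpha^2<4\pi,\\ \log(2/\eps),&\alpha^2=4\pi,\\ \eps^{2-2\kappa},&\alpha^2>4\pi,\end{cases}
\qquad
\Lambda_\eps(1)\asymp\begin{cases}1,&\alpha^2<6\pi,\\ \log(2/\eps),&\alpha^2=6\pi,\\ \eps^{3-2\kappa},&\alpha^2>6\pi.\end{cases}
\]
Constants implicit in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $\alpha,\beta,m,t_0,f$. The positive constants $c,c'$ may also depend on $z$, $g$ and other fixed data, but never on $\eps$, $s$ or $n$.

\begin{theorem}[Entropy thresholds]\label{thm:entropy}
Let $0<\alpha^2<8\pi$, $z\ne0$ and $g\ne0$. Let $\mathsf S_s$ stand for either $S_s(\omega|\omega_{K_\eps})$ or $S_s(\omega_{K_\eps}|\omega)$.
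\begin{enumerate}
\item The Araki relative entropy satisfies
\begin{equation}\label{eq:araki}
\mathsf S_1\lesssim z^2\|g\|_2^2\,\Lambda_\eps(0),\qquad \mathsf S_1\lesssim\eps^{2\kappa}\Lambda_\eps(0)\,\E\|\nabla V\|^2_{L^2(\Mb)} .
\end{equation}
If $\alpha^2\ge4\pi$, then $\mathsf S_1\ge c\Lambda_\eps(0)$ for small $\eps$.
\item If $\alpha^2<6\pi$, then, for all $s\in[\frac12,1]$,
\begin{equation}\label{eq:renyi}
c\Lambda_\eps(1-s)-c'\le\mathsf S_s\lesssim(z^2+z^6)\|g\|_2^2\,\Lambda_\eps(1-s).
\end{equation}
\item If $\alpha^2\ge6\pi$, then $\mathsf S_s\ge c\Lambda_\eps(1)$ for all $s\in[\frac12,1]$ and small $\eps$.
\end{enumerate}
\end{theorem}

Since $\eps^{2\kappa}\Lambda_\eps(0)\le\frac12$, both entropy inequalities of~\cite[Theorem~1.2]{DA} hold without a smallness condition on $z$. The next theorem concerns the states themselves. For real $p\in C_c^\infty(\R)$, let $W_p\in\vN$ be the Weyl unitary of the time-zero momentum, normalised by $W_p^*F(\varphi(0,\cdot))W_p=F(\varphi(0,\cdot)+p)$.

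\begin{theorem}[The Lorentzian state]\label{thm:state}
Let $z\neq0$ and $g\ne0$.
\begin{enumerate}
\item Let $0<\alpha^2<6\pi$. As $\eps\to0$, the states $\omega_{K_\eps}$ converge in norm to a faithful normal state $\omega_*$ on $\vN$. The operators $L+K_\eps+\beta^{-1}\log Z$ converge in the strong resolvent sense to a self-adjoint operator $H$. The maps $A\mapsto e^{itH}Ae^{-itH}$ are automorphisms of $\vN$, and $\omega_*$ is a $\beta$-KMS state for them. The bounds~\eqref{eq:renyi} hold for $\omega_*$ with $\eps=0$. In particular, $S(\omega|\omega_*)$ and $S(\omega_*|\omega)$ are finite if and only if $\alpha^2<4\pi$.
\item Let $6\pi\le\alpha^2<8\pi$. If $g\,(e^{i\alpha p}-1)\not\equiv0$, then, for small $\eps$,
\begin{equation}\label{eq:weyl}
|\omega_{K_\eps}(W_p)|\le e^{-c\Lambda_\eps(1)} .
\end{equation}
Every weak$^*$ limit point of $\omega_{K_\eps}$ on the Weyl $C^*$-algebra, as $\eps\to0$, is non-regular. Moreover, $\|\omega_{K_\eps}-\psi\|\to2$ for every normal state $\psi$ on $\vN$.
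\end{enumerate}
\end{theorem}

\subsection{Bibliographical remarks and outlook}

The Euclidean Sine-Gordon measure was constructed for $\alpha^2<4\pi$ by Fr\"ohlich~\cite{Fr}. In finite volume it is now available for all $\alpha^2<8\pi$; see Bonnefont, Rajam\"aki and Vargas~\cite{BRV} and the references there. Its log-Sobolev inequality was proved below $6\pi$ by Bauerschmidt and Bodineau~\cite{BB}, and very recently below $8\pi$ by Radu~\cite{Radu}. Gubinelli and Meyer~\cite{GM} showed that the measure becomes singular with respect to the free field at $4\pi$, which is the Euclidean counterpart of the divergence in Theorem~\ref{thm:entropy}(1). These results concern the measure and not the state on the Weyl algebra. The Lorentzian constructions~\cite{BFR,BPR} assume $\alpha^2<4\pi$. To our knowledge, neither the construction for $4\pi\le\alpha^2<6\pi$ nor the obstruction at $6\pi$ has been proved before.

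The exponents have been anticipated in physics. Bernamonti, Galli, Myers and Oppenheim~\cite{BGMO} represent R\'enyi divergences by switching on a coupling along part of the thermal circle, as in~\eqref{eq:FKrenyi} below. For a perturbation of dimension $\kappa$, they find the divergences $\eps^{2-2\kappa}$ and $\eps^{3-2\kappa}$ in perturbation theory. R\'enyi-type quantities also enter the entropy bounds of Fr\"ob and Sangaletti~\cite{FS}, for a different class of states.

Several tools are borrowed. Bounding an entropy by the energy of a drift goes back to F\"ollmer~\cite{Fo}. Representations of the form~\eqref{eq:flow} from a truncated cumulant expansion are due to Lacoin, Rhodes and Vargas~\cite{LRV}, and related truncations are used in~\cite{GM,Me,BRV}. The upper bounds~\eqref{eq:araki} are a direct application of the first-order argument of~\cite{LRV}. The dipole cancellations in Sec.~\ref{sec:third} adapt the estimates of~\cite{BB,BW} for the Brydges-Kennedy expansion~\cite{BK}. The chessboard estimate is that of Fr\"ohlich, Israel, Lieb and Simon~\cite{FILS}. Our contribution is the reduction to time slices, the projection of the flow onto them, and the use of the chessboard estimate at a cutoff-dependent scale. The last step allows a third-order expansion to give lower bounds up to $8\pi$.

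Two questions remain open. We keep the spatial cutoff $g$, although the upper bounds are extensive in it. Also, for $\alpha^2\ge6\pi$ and $s<1$ we prove no upper bound of order $\Lambda_\eps(1)$.

\section{Stochastic positivity and R\'enyi relative entropy}

\subsection{Feynman-Kac formulas}

Let $\Sigma_{(n)}$ be the $\sigma$-algebra generated by the fields $\varphi(\tau_j,\cdot)$, $0\le j<n$, and let $\mu_n,\nu_n$ be the restrictions of $\mu,\nu$ to it. By the Markov property of the free field~\cite{Ne}, the fields on the arcs $I_j\equiv[\tau_j,\tau_{j+1}]$ are conditionally independent given $\Sigma_{(n)}$. In particular, the Osterwalder-Schrader norm of a function $F$ of the field on $[0,\beta/2]$ is the $L^2$ norm of $\E[F|\Sigma_{(2)}]$. The known perturbation theory then takes the following form.

\begin{proposition}[{\cite{KL,GJ}, \cite[Theorem~5.5]{DJP}; see also \cite[Sec.~3]{DA}}]\label{prop:KL}
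The GNS space is $L^2(\mu_2)$, with $\Omega=1$. A real $F\in\vN^+$ acts by multiplication with $F(\varphi(0,\cdot))$, and $JFJ$ by multiplication with $F(\varphi(\beta/2,\cdot))$. If $K$ is admissible, then $L+K$ is essentially self-adjoint, and its closure satisfies
\[
e^{-a(L+K)}\Omega=\E[e^{-V_{[0,a]}}|\Sigma_{(2)}],\qquad0\le a\le\beta/2 .
\]
The unit vector $\Phi_K\equiv Z^{-1/2}e^{-\beta(L+K)/2}\Omega$ is cyclic and separating, lies in the natural cone, and represents $\omega_K$. Finally, $\Delta_{\Phi_K,\Omega}=Z^{-1}e^{-\beta(L+K)}$.
\end{proposition}

Using the Markov property and the reflection $\tau\mapsto-\tau$, we obtain
\begin{equation}\label{eq:FKrenyi}
\Phi_K=\Big(\frac{\mathrm d\nu_2}{\mathrm d\mu_2}\Big)^{1/2},\qquad
Q_{1-r}(\omega|\omega_K)=Q_r(\omega_K|\omega)=Z^{-r}\,\E e^{-V_{[0,r\beta]}},\quad0<r<1 .
\end{equation}

\subsection{Upper bound from time slices}

We write $\Ent(\cdot|\cdot)$ for the relative entropy of probability measures.

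\begin{proposition}\label{prop:slices}
For admissible $K$ and $n\ge2$,
\[
S_{1-1/n}(\omega|\omega_K)\le\Ent(\mu_n|\nu_n),\qquad S_{1-1/n}(\omega_K|\omega)\le\Ent(\nu_n|\mu_n).
\]
\end{proposition}

\begin{proof}
Let $Y_j\equiv Z^{-1/n}\E[e^{-V_{I_j}}|\Sigma_{(n)}]>0$. Conditional independence gives $\mathrm d\nu_n/\mathrm d\mu_n=\prod_jY_j$. Together with~\eqref{eq:FKrenyi}, it also gives
\[
Q_{1-1/n}(\omega|\omega_K)=\E Y_0,\qquad Q_{1-1/n}(\omega_K|\omega)=\E\prod_{j\ne0}Y_j=\E_\nu Y_0^{-1}.
\]
Both measures are invariant under time translations, so the $Y_j$ are identically distributed under each of them. By Jensen's inequality,
\begin{align*}
-n\log\E Y_0&\le-\sum_j\E\log Y_j=\Ent(\mu_n|\nu_n),\\
-n\log\E_\nu Y_0^{-1}&\le\sum_j\E_\nu\log Y_j=\Ent(\nu_n|\mu_n).\qedhere
\end{align*}
\end{proof}

\subsection{Lower bound from reflection positivity}

Let $K,K'$ be admissible, and mark with a prime the quantities built from $K'$. Define
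\[
\mathcal Z(I)\equiv Z^{-|I^c|/\beta}(Z')^{-|I|/\beta}\,\E e^{-V_{I^c}-V'_I}.
\]
For even $n$, let $E_n\equiv I_0\cup I_2\cup\dots\cup I_{n-2}$.

\begin{proposition}\label{prop:chess}
For even $n$ and $1\le k\le n-1$, we have $\mathcal Z([0,k\beta/n])\le\mathcal Z(E_n)^{2/n}$. Consequently, with $D_n\equiv\log Z-2\log\E e^{-V_{E_n}}$,
\begin{equation}\label{eq:chess}
S_{1-1/n}(\omega|\omega_K)\ge D_n,\qquad S_{1-1/n}(\omega_K|\omega)\ge D_n,\qquad S_{1/2}(\omega|\omega_K)\ge\frac2nD_n .
\end{equation}
\end{proposition}

\begin{proof}
Cut $\Sbeta$ into $n$ equal cells centred at the $\tau_j$. The measure $\mu$ is reflection positive with respect to every antipodal pair of cell boundaries. The chessboard estimate~\cite[Theorem~4.1]{FILS} therefore gives
\[
\E\prod_jF_j\le\prod_j\big(\E\widehat F_j\big)^{1/n}
\]
whenever $F_j\ge0$ depends only on the field in the $j$-th cell. Here $\widehat F_j$ is the product of the $n$ copies of $F_j$ obtained by successive reflections.

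Factorise the normalised integrand of $\mathcal Z([0,k\beta/n])$ over the cells. For $j\ne0,k$, the cell carries only one of the two interactions, and $\E\widehat F_j=1$. For $j=0,k$, each half of the cell carries one interaction. The reflections then produce a translate of $E_n$, so that $\E\widehat F_j=\mathcal Z(E_n)$. This proves the first claim. For~\eqref{eq:chess}, apply it to the pair $(0,K)$ with $k=1$, $n-1$ and $n/2$, and use~\eqref{eq:FKrenyi}.
\end{proof}

\section{RG decomposition and proof of Theorem~\ref{thm:general}}

The idea is to move into the reference measure the part of the flow which does not affect the time slices.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
For a source $j=\delta_{\tau_i}\otimes f$, the vector $\dot C_t^{1/2}j$ is defined by mollifying in time. The limit exists for each $t>0$, because $\dot C_t$ has a smooth kernel. It also exists in $L^2(\mathrm dt;L^2(\Mb))$, because $(j,Cj)<\infty$. Hence
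\begin{equation}\label{eq:slicefield}
\varphi_0(j)=\int_0^\infty(\dot C_t^{1/2}j,\mathrm dB_t).
\end{equation}
The Gram-Schmidt procedure, applied to a countable dense family of sources, shows that $t\mapsto\Pi_{n,t}$ is strongly measurable.

Set $u''_t\equiv1_{t<T}(1-\Pi_{n,t})u_t$ and $u'\equiv u-u''$. The two processes are pointwise orthogonal, so $\mathcal E(u)=\mathcal E(u')\mathcal E(u'')$. Their stochastic integrals are BMO martingales, since their norms are at most $\|u_t\|$. The stochastic exponential of a continuous BMO martingale is uniformly integrable~\cite[Theorem~2.3]{Ka}. Thus $\widetilde\PP\equiv\mathcal E(u'')\PP$ is a probability measure, which agrees with $\PP$ on $\mathcal F_T$. By Girsanov's theorem, $\mathrm d\widetilde B_t\equiv\mathrm dB_t+u''_t\dd t$ is a white noise under $\widetilde\PP$.

Since $u''_t$ is orthogonal to $\dot C_t^{1/2}j$, we may replace $B$ by $\widetilde B$ in~\eqref{eq:slicefield}. The $n$ slices therefore have law $\mu_n$ under $\widetilde\PP$. They have law $\nu_n$ under $\QQ\equiv Z^{-1}e^{-V}\PP$. By~\eqref{eq:flow},
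\[
\frac{\mathrm d\QQ}{\mathrm d\widetilde\PP}=\frac{e^R}{Z}\,\mathcal E(u'),\qquad|R-\log Z|\le\mathfrak d,
\]
where the inequality follows from $Z=\E[e^R\mathcal E(u)]$ and $\E\,\mathcal E(u)=1$. By orthogonality, we may also replace $B$ by $\widetilde B$ in $\mathcal E(u')$.

Assume that the right-hand side of~\eqref{eq:main1} is finite. Then
\[
\widetilde\E\int_0^\infty\|u'_t\|^2\dd t\le\int_0^Tb_{n,t}^2\dd t+\int_T^\infty\E\|u_t\|^2\dd t<\infty,
\]
so $\int(u'_t,\mathrm d\widetilde B_t)$ has mean zero under $\widetilde\PP$. Relative entropy decreases on passing to marginals, and hence
\[
\Ent(\mu_n|\nu_n)\le\Ent(\widetilde\PP|\QQ)\le\frac12\widetilde\E\int_0^\infty\|u'_t\|^2\dd t+\mathfrak d .
\]
Prop.~\ref{prop:slices} now gives~\eqref{eq:main1}.

For~\eqref{eq:main2}, take $T=\infty$. We have $\mathcal E(u')^2=\mathcal E(2u')\exp\int\|u'_t\|^2\dd t$ and $\widetilde\E\,\mathcal E(2u')\le1$. Therefore,
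\begin{equation}\label{eq:chi}
\widetilde\E\Big[\Big(\frac{\mathrm d\QQ}{\mathrm d\widetilde\PP}\Big)^2\Big]\le\exp\Big(2\mathfrak d+\int_0^\infty b_{n,t}^2\dd t\Big).
\end{equation}
By Jensen's inequality, the logarithm of the left-hand side is at least $\Ent(\QQ|\widetilde\PP)\ge\Ent(\nu_n|\mu_n)$. We conclude again by Prop.~\ref{prop:slices}.

It remains to prove~\eqref{eq:gain}. The bound with $\beta$ is immediate, so assume $4n\sqrt t\le\beta$. Let
\[
k_t(\tau)\equiv(4\pi t)^{-1/2}\sum_{l\in\mathbb Z}e^{-(\tau+l\beta)^2/4t},\qquad e_j\equiv k_{t/2}(\cdot-\tau_j).
\]
The range of $\Pi_{n,t}$ lies in $\operatorname{span}\{e_j\}\otimes L^2(\R^{d-1})$. The Gram matrix of the $e_j$ is $k_t(\tau_i-\tau_j)$. Its diagonal entries are at least $(4\pi t)^{-1/2}$, and its off-diagonal row sums are at most $2(4\pi t)^{-1/2}\sum_{l\ge1}e^{-4l^2}$. Its least eigenvalue is thus at least $0.96\,(4\pi t)^{-1/2}\ge(4\sqrt t)^{-1}$. It follows that
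\[
\|\Pi_{n,t}u_t\|^2\le4\sqrt t\sum_{j=0}^{n-1}\Big\|\int_{\Sbeta}e_j(\tau)u_t(\tau,\cdot)\dd\tau\Big\|^2_{L^2(\R^{d-1})}.
\]
Each $e_j$ is a probability density, so~\eqref{eq:gain} follows.
\end{proof}

\section{Application: Sine-Gordon model up to $\alpha^2<8\pi$}

Throughout this section $0<\kappa<2$, and $|\x|$ is the distance from $\x=(\tau,x)$ to the origin of the cylinder. For $t\in[0,\infty]$, set
\[
\ell_t\equiv\eps\vee(\sqrt t\wedge1),\qquad A_t\equiv e^{(\Gamma_{t_0}(0)-\Gamma_t(0))/2},\qquad N_t\equiv\int_0^{\ell_t}\frac{r^2\dd r}{(r\vee\eps)^{2\kappa}} .
\]
Then
\begin{equation}\label{eq:N}
\tfrac13\ell_t^{3-2\kappa}\le N_t\le N_\infty=\Lambda_\eps(1),\qquad\text{and}\qquad N_t\lesssim\ell_t^{3-2\kappa}\quad\text{if }\kappa<\tfrac32 .
\end{equation}
We have $\Gamma_t=\alpha^2\rho_\eps*C_t\ge0$, with convolution in the spatial variable. Here $\rho_\eps\equiv f_\eps*f_\eps(-\,\cdot)$ is a probability density supported in $[-2\eps,2\eps]$, and $\rho_\eps\lesssim1/\eps$.

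\begin{lemma}\label{lem:cov}
Uniformly in $t$, $\eps$ and $\x$,
\begin{gather}
\Gamma_t(\x)=2\kappa\log_+\frac{\ell_t}{|\x|\vee\eps}+O(1),\qquad A_t\asymp\ell_t^{-\kappa},\label{eq:log}\\
\|\Gamma_t\|_1\lesssim\ell_t^2,\qquad\|\nabla\Gamma_t\|_1\lesssim\ell_t,\qquad\int(|\x|\vee\eps)\big(e^{\Gamma_t(\x)}-1\big)\dd\x\lesssim\ell_t^{2\kappa}N_t .\label{eq:moments}
\end{gather}
\end{lemma}

\begin{proof}
For $|\tau|\le\beta/2$, the kernel of $\dot C_r$ is $e^{-m^2r}(4\pi r)^{-1}\sum_le^{-((\tau+l\beta)^2+x^2)/4r}$. Dropping the range $r>1$, the terms $l\ne0$ and the mass factor changes $C_t$ by $O(1)$. With $\lambda\equiv\sqrt t\wedge1$, this gives
\[
C_t(\x)=\frac1{2\pi}\log_+\frac{\lambda}{|\x|}+O(1).
\]
Now average over the shifted points $\x'=(\tau,x-y)$ with weight $\rho_\eps(y)$. If $|\x|\ge4\eps$, then $|\x'|\asymp|\x|$. If $|\x|<4\eps$, replacing $|\x'|$ by $\eps$ changes the logarithm by at most $|\log(|\x'|/\eps)|$. This has bounded average, because $|x-y|\le|\x'|\le6\eps$. We obtain~\eqref{eq:log}.

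The $L^1$ norms of $\dot C_r$, $\nabla\dot C_r$ and $|\x|\dot C_r$ are at most constant multiples of $e^{-m^2r}$, $r^{-1/2}e^{-m^2r}$ and $r^{1/2}e^{-m^2r}$. Integration in $r$ gives the first two bounds in~\eqref{eq:moments}, and also $\int(|\x|\vee\eps)\Gamma_t\lesssim\ell_t^3$. Finally, \eqref{eq:log} implies
\[
e^{\Gamma_t(\x)}-1\lesssim\Gamma_t(\x)+1_{|\x|\le\ell_t}\Big(\frac{\ell_t}{|\x|\vee\eps}\Big)^{2\kappa}.
\]
The last bound follows by integration, using~\eqref{eq:N}.
\end{proof}

\subsection{The Polchinski equation to third order}\label{sec:third}

The lower bounds require couplings which depend on Euclidean time. For a bounded, measurable, compactly supported $G:\Mb\to\mathbb C$, let
\[
V^G(\varphi)\equiv A_0\int\operatorname{Re}\big(G(\x)e^{i\alpha\varphi^\eps(\x)}\big)\dd\x .
\]
The choice $G=zg$ gives $V$. For $k\le3$, let $V_t^{(k)}(\varphi)$ be $(-1)^{k-1}/k!$ times the $k$-th cumulant of $V^G(\varphi+\zeta)$, where $\zeta$ is centred Gaussian with covariance $C_t$. With $G_+\equiv G/2$ and $G_-\equiv\overline G/2$, Gaussian integration gives
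\begin{equation}\label{eq:cumulants}
V^{(k)}_t(\varphi)=\frac{(-1)^{k-1}}{k!}A_t^k\sum_{\sigma\in\{\pm1\}^k}\int\mathcal U_t^{(k)}\prod_{j=1}^kG_{\sigma_j}(\x_j)e^{i\alpha\sigma_j\varphi^\eps(\x_j)}\dd\x_j .
\end{equation}
In terms of $F_{ij}\equiv e^{-\sigma_i\sigma_j\Gamma_t(\x_i-\x_j)}-1$, the kernels are
\[
\mathcal U^{(1)}_t=1,\qquad\mathcal U_t^{(2)}=F_{12},\qquad\mathcal U_t^{(3)}=F_{12}F_{13}+F_{12}F_{23}+F_{13}F_{23}+F_{12}F_{13}F_{23}.
\]

\begin{lemma}\label{lem:three}
For all charges, $\int|\mathcal U_t^{(3)}|\dd\x_1\dd\x_2\lesssim\ell_t^{1+2\kappa}N_t$. If $\kappa<3/2$, the kernels $\mathcal U_t^{(3)}$, $0<\eps\le1$, are uniformly integrable on compact subsets of $\Mb^3$.
\end{lemma}

\begin{proof}
If $\sigma_i=\sigma_j$, then $|F_{ij}|\le1\wedge\Gamma_t(\x_i-\x_j)$. For three equal charges the kernel is therefore bounded, and its integral is at most $4\|\Gamma_t\|_1^2\lesssim\ell_t^4$. This suffices by~\eqref{eq:N}.

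Otherwise, by symmetry and translation invariance, we may assume that $\sigma_1=\sigma_2=-\sigma_3$, $\x_3=0$ and $|\x_1|\le|\x_2|$. Then
\[
\mathcal U_t^{(3)}=F_{13}\big(e^{\Gamma_t(\x_2)-\Gamma_t(\x_2-\x_1)}-1\big)+F_{12}F_{23}.
\]
Since $|\x_2-\x_1|\le2|\x_2|$, the exponent is bounded above, by~\eqref{eq:log}. The bracket is thus $O(|\Gamma_t(\x_2)-\Gamma_t(\x_2-\x_1)|)$, and the integral of its modulus over $\x_2$ is $O(|\x_1|\ell_t)$. In the second term,
\[
\int_{|\x_1|\le|\x_2|}|F_{12}|\dd\x_1\le\min\{\pi|\x_2|^2,\|\Gamma_t\|_1\}\lesssim|\x_2|\ell_t .
\]
In both terms, the remaining integral is estimated by the last bound in~\eqref{eq:moments}.

Let $\kappa<3/2$, and impose in addition $|\x_1|\le r\le1$. The first term then contributes $O(r^{3-2\kappa})$. The second contributes $O(r)$, since its $\x_1$ integral is at most $\pi r|\x_2|$. For $|\x_1|>r$, the kernel is bounded uniformly in $\eps$. This proves uniform integrability.
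\end{proof}

Define $u_t^{(k)}\equiv\dot C_t^{1/2}\nabla V_t^{(k)}(\varphi_t)$, and
\[
u\equiv\sum_{k\le3}u^{(k)},\qquad\widehat V_t\equiv\sum_{k\le3}V_t^{(k)},\qquad R_T\equiv\frac12\sum_{\substack{i,j\le3\\ i+j\ge4}}\int_0^T(u_t^{(i)},u_t^{(j)})\dd t .
\]

\begin{proposition}\label{prop:flow}
For every $T\in(0,\infty]$,
\begin{gather}
e^{-V^G(\varphi_0)}=e^{-\widehat V_T(\varphi_T)+R_T}\,\mathcal E(1_{t<T}\,u),\label{eq:ito}\\
|R_T|\lesssim\big(\|G\|_\infty^2+\|G\|_\infty^4\big)\|G\|_2^2\int_0^Te^{-m^2t}\frac{N_t^2}{\ell_t^2}\dd t .\label{eq:R}
\end{gather}
For fixed $\eps$, the random variable $\int_0^\infty\|u_t\|^2\dd t$ is bounded. If $G=zg$ and $\kappa<3/2$, then
\begin{equation}\label{eq:force}
\sup_\tau\|u_t(\tau,\cdot)\|_{L^2(\R)}^2\lesssim(z^2+z^6)\|g\|_2^2\,\ell_t^{-2\kappa}e^{-m^2t}.
\end{equation}
\end{proposition}

\begin{proof}
The conditional moments $M_k\equiv\E[(V^G)^k|\mathcal F_t]$ are bounded functions of $\varphi_t$. They are integrals of exponential martingales, so $\mathrm dM_k=(\dot C_t^{1/2}\nabla M_k,\mathrm dB_t)$. The variable $V_t^{(k)}(\varphi_t)$ is the coefficient of $\lambda^k$ in
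\[
-\log\big(1-\lambda M_1+\lambda^2M_2/2-\lambda^3M_3/6\big),
\]
and is a polynomial in the $M_i$. It\^o's formula gives, coefficient by coefficient,
\begin{equation}\label{eq:orders}
V_0^{(k)}(\varphi_0)=V_T^{(k)}(\varphi_T)+\int_0^T(u_t^{(k)},\mathrm dB_t)+\frac12\sum_{i+j=k}\int_0^T(u_t^{(i)},u_t^{(j)})\dd t .
\end{equation}
Since $V_0^{(1)}=V^G$ and $V_0^{(2)}=V_0^{(3)}=0$, summing over $k$ proves~\eqref{eq:ito}.

Let $q_t\equiv e^{-tP/2}(\delta_0\otimes f_\eps)\ge0$. Then $\|q_t\|_1=e^{-m^2t/2}$, and
\begin{equation}\label{eq:q}
\|q_t-q_t(\cdot-\w)\|_1\lesssim e^{-m^2t/2}\min\Big\{1,\frac{|\w|}{\sqrt t}\Big\}\le e^{-m^2t/2}\,\frac{|\w|\vee\eps}{\ell_t}.
\end{equation}
The function $u_t^{(k)}(\y)$ is obtained by inserting $i\alpha\sum_j\sigma_jq_t(\y-\x_j)$ into~\eqref{eq:cumulants}. We claim that there are deterministic functions $\chi_t^{(k)}\ge0$ with
\begin{equation}\label{eq:envelope}
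|u_t^{(k)}|\le\|G\|_\infty^{k-1}\,\chi_t^{(k)}*|G|,\qquad\|\chi_t^{(k)}\|_1\lesssim e^{-m^2t/2}a_k,
\end{equation}
where
\[
a_1\equiv\ell_t^{-\kappa},\qquad a_2\equiv\ell_t^{-1}N_t,\qquad a_3\equiv\ell_t^{1-\kappa}N_t .
\]
Except for the neutral pair, we estimate the terms of the inserted sum separately. In the $j$-th term we keep $|G(\x_j)|$ and bound the other couplings by $\|G\|_\infty$. This gives a multiple of $q_t$, whose coefficient is:
\begin{itemize}
\item $O(A_t)=O(a_1)$ for $k=1$;
\item $O(A_t^2\|\Gamma_t\|_1)=O(a_2)$ for two equal charges, by~\eqref{eq:N};
\item $O(A_t^3\ell_t^{1+2\kappa}N_t)=O(a_3)$ for $k=3$, by Lemma~\ref{lem:three}.
\end{itemize}
For the neutral pair we keep the difference, and obtain a constant multiple of the function
\[
\y\mapsto A_t^2\int\big(e^{\Gamma_t(\w)}-1\big)\,|q_t(\y)-q_t(\y-\w)|\dd\w .
\]
By~\eqref{eq:q} and~\eqref{eq:moments}, its $L^1$ norm is $O(e^{-m^2t/2}a_2)$. This proves~\eqref{eq:envelope}.

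Young's inequality gives $\|u_t^{(k)}\|\lesssim\|G\|_\infty^{k-1}\|G\|_2\,e^{-m^2t/2}a_k$. This is square integrable in $t$, because $\ell_t\ge\eps$. We have $a_3\le a_2$ since $\kappa<2$, and $a_1a_3\le3a_2^2$ by~\eqref{eq:N}. Hence~\eqref{eq:R} holds. If $\kappa<3/2$, then also $a_2\lesssim\ell_t^{2-2\kappa}\le a_1$. For $G=zg$, which does not depend on $\tau$, Young's inequality in the spatial variable gives~\eqref{eq:force}.
\end{proof}

In particular, for $G=zg$ the process $u$ is an approximate RG flow for $K_\eps$, with defect $\osc R_\infty$. Set $\mathcal R_\eps\equiv\int_0^\infty e^{-m^2t}N_t^2\ell_t^{-2}\dd t$. By~\eqref{eq:N},
\begin{equation}\label{eq:calR}
1\lesssim\Lambda_\eps(1)\lesssim\mathcal R_\eps\lesssim\Lambda_\eps(1)^2\log(2/\eps),\qquad\text{and}\qquad\mathcal R_\eps\lesssim1\quad\text{if }\kappa<\tfrac32 .
\end{equation}
The last bound uses $N_t^2\ell_t^{-2}\lesssim\ell_t^{4-4\kappa}\le1+t^{2-2\kappa}$.

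Lemma~\ref{lem:three} gives $|V_\infty^{(3)}(0)|\lesssim\Lambda_\eps(1)\|G\|_\infty^2\|G\|_1$. Taking the expectation of~\eqref{eq:ito} with $T=\infty$, we conclude that
\begin{equation}\label{eq:second}
\Big|\log\E e^{-V^G}+\E V^G-\frac12\Var V^G\Big|\le c'\mathcal R_\eps\qquad\text{for all }G\text{ with }|G|\le|z|g .
\end{equation}

\subsection{Entropy bounds and proof of Theorem~\ref{thm:entropy}}

All the lower bounds rest on the following estimate of the correlations between alternating arcs.

\begin{lemma}\label{lem:interface}
Let $X\subset\R$ be a bounded open interval, and let $r_0>0$. For all even $n$,
\[
\int_{E_n\times X}\dd\x\int_{E_n^c\times X}\dd\y\;1_{|\x-\y|\le r_0}\big(\cosh\Gamma_\infty(\x-\y)-1\big)\ge c\Lambda_\eps(1/n)-c' .
\]
\end{lemma}

\begin{proof}
The integrand is non-negative, so we may assume $r_0\le\min\{1,\beta/2,|X|\}$. We keep only the displacements $\y-\x=(v,w)$ with $0<v<w<r_0/2$. For these, $\cosh\Gamma_\infty\gtrsim(w\vee\eps)^{-2\kappa}$ by~\eqref{eq:log}. At fixed $(v,w)$, the spatial coordinate of $\x$ ranges over a set of measure at least $|X|/2$. Its time coordinate ranges over a set of measure $\frac n2\operatorname{dist}(v,\frac{2\beta}n\mathbb Z)$, and
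\[
\int_0^w\frac n2\operatorname{dist}\Big(v,\frac{2\beta}n\mathbb Z\Big)\dd v\gtrsim w\min\{1,nw\}.
\]
The double integral is thus at least $c\int_0^{r_0/2}\min\{1,nw\}\,w\,(w\vee\eps)^{-2\kappa}\dd w-c'$. The range $r_0/2\le w\le1$ contributes a bounded amount to $\Lambda_\eps(1/n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:entropy}]
\emph{Upper bounds.} The substitution $t=r^2$ shows that
\begin{equation}\label{eq:convert}
\int_0^\infty\min\{1,\sqrt t/\eta\}\,\ell_t^{-2\kappa}e^{-m^2t}\dd t\lesssim\Lambda_\eps(\eta).
\end{equation}
By~\eqref{eq:orders}, $V-\E V=\int_0^\infty(u_t^{(1)},\mathrm dB_t)$. Since $|u_t^{(1)}|\le|\alpha z|A_t\,q_t*g$, the bracket of this martingale is bounded by a constant
\[
v\lesssim z^2\|f_\eps*g\|_2^2\,\Lambda_\eps(0).
\]
Hence $\E e^{-\lambda(V-\E V)}\le e^{\lambda^2v/2}$ for real $\lambda$. Letting $n\to\infty$ in Prop.~\ref{prop:slices}, and using $Z\ge e^{-\E V}$, we get
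\begin{align*}
S(\omega|\omega_{K_\eps})&\le\Ent(\mu|\nu)=\E V+\log Z\le v/2,\\
S(\omega_{K_\eps}|\omega)&\le\Ent(\nu|\mu)\le\log\big(Z^{-2}\E e^{-2V}\big)\le2v .
\end{align*}
This proves the first bound in~\eqref{eq:araki}. For the second, Gaussian integration gives
\[
\E\|\nabla V\|^2=\beta\alpha^2z^2A_\infty^2\iint g(x)g(y)\rho_\eps(x-y)\sinh\Gamma_\infty(0,x-y)\dd x\dd y .
\]
On the support of $\rho_\eps$ we have $\Gamma_\infty\ge\alpha^2\inf_{|x|\le4}C(0,x)>0$, so that $\sinh\Gamma_\infty\gtrsim e^{\Gamma_\infty}\gtrsim\eps^{-2\kappa}$. Thus $\E\|\nabla V\|^2\gtrsim\eps^{-2\kappa}z^2\|f_\eps*g\|_2^2$, as required.

Now let $\kappa<3/2$ and $s<1$. Put $n\equiv\lceil(1-s)^{-1}\rceil\le2(1-s)^{-1}$, so that $\mathsf S_s\le\mathsf S_{1-1/n}$. We apply Theorem~\ref{thm:general} with $T=\infty$. By~\eqref{eq:gain}, \eqref{eq:force} and~\eqref{eq:convert},
\[
\int_0^\infty b_{n,t}^2\dd t\lesssim(z^2+z^6)\|g\|_2^2\,\Lambda_\eps(1-s).
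\]
By~\eqref{eq:R} and~\eqref{eq:calR}, $\mathfrak d\lesssim(z^4+z^6)\|g\|_2^2$. This gives the upper bound in~\eqref{eq:renyi}. The case $s=1$ is contained in~\eqref{eq:araki}.

\emph{Lower bounds.} Let again $0<\kappa<2$, and let $n$ be even. Since $E_n^c$ is a translate of $E_n$ up to endpoints,
\[
\E V=2\,\E V_{E_n},\qquad\tfrac12\Var V-\Var V_{E_n}=\Cov(V_{E_n},V_{E_n^c}).
\]
Applying~\eqref{eq:second} with $G=zg$ and with $G=zg1_{E_n}$, we obtain $D_n\ge\Cov(V_{E_n},V_{E_n^c})-c'\mathcal R_\eps$. The covariance equals
\[
z^2A_\infty^2\int_{E_n\times\R}\dd\x\int_{E_n^c\times\R}\dd\y\;g(x)g(y)\big(\cosh\Gamma_\infty(\x-\y)-1\big).
\]
Lemma~\ref{lem:interface}, on an interval where $g$ is bounded away from zero, gives
\begin{equation}\label{eq:Dn}
D_n\ge c\Lambda_\eps(1/n)-c'\mathcal R_\eps .
\end{equation}

For $s\in[\frac12,1)$, let $n$ be the largest even integer not exceeding $(1-s)^{-1}$. Then $1/n\le2(1-s)$, so $\Lambda_\eps(1/n)\ge\frac12\Lambda_\eps(1-s)$. By~\eqref{eq:chess},
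\[
\mathsf S_s\ge c\Lambda_\eps(1-s)-c'\mathcal R_\eps ,
\]
and this extends to $s=1$ by monotone convergence. For $\kappa<3/2$ we have $\mathcal R_\eps\lesssim1$. For $3/2\le\kappa<2$ we have $\mathcal R_\eps\lesssim\eps^{6-4\kappa}\log^3(2/\eps)=o(\eps^{2-2\kappa})$. The lower bounds in (1) and (2) follow.

Finally, let $3/2\le\kappa<2$. For small $\eps$, choose an even $n\in[\eps^{1-\kappa},2\eps^{1-\kappa}]$. Since $n\eps\le2\eps^{2-\kappa}$,
\begin{equation}\label{eq:choice}
\frac{\Lambda_\eps(1/n)}n\ge\int_\eps^{1/n}r^{2-2\kappa}\dd r\gtrsim\Lambda_\eps(1),\qquad
\frac{\mathcal R_\eps}n\lesssim\Lambda_\eps(1)\,\eps^{2-\kappa}\log^2(2/\eps).
\end{equation}
By~\eqref{eq:chess} and~\eqref{eq:Dn}, $\mathsf S_s\ge\mathsf S_{1/2}\ge2D_n/n\ge c\Lambda_\eps(1)$ for small $\eps$. This is (3).
\end{proof}

\subsection{The interacting state for $\alpha^2<6\pi$}

\begin{proof}[Proof of Theorem~\ref{thm:state}(1)]
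Let $\kappa<3/2$ and $G=zg$. We first show that the two-slice laws $\nu_2^\eps$ converge in total variation.

\emph{Removing the short scales.} Fix $T\in(0,1)$, and set
\[
\varrho_T^\eps\equiv\frac{e^{-\widehat V_T(\varphi_T)}}{\E e^{-\widehat V_T(\varphi_T)}},\qquad u'_t\equiv1_{t<T}\,\Pi_{2,t}u_t,\qquad u''_t\equiv1_{t<T}(1-\Pi_{2,t})u_t .
\]
Let $\nu_2^{\eps,T}$ be the law of the two slices under $\varrho_T^\eps\PP$. Under $\mathcal E(u'')\PP$, the noise $\mathrm d\widetilde B=\mathrm dB+u''\dd t$ is white. Both $\varrho_T^\eps$ and the slices are the same functions of $\widetilde B$ as of $B$. Hence the slices also have law $\nu_2^{\eps,T}$ under $\PP^*\equiv\varrho_T^\eps\,\mathcal E(u'')\PP$.

By~\eqref{eq:ito}, the density of $Z^{-1}e^{-V}\PP$ with respect to $\PP^*$ is proportional to $e^{R_T}\mathcal E(u')$. Since $\varrho^\eps_T$ is $\mathcal F_T$-measurable, the noise $\mathrm d\widetilde B$ on $(0,T)$ remains white under $\PP^*$. The computation leading to~\eqref{eq:chi}, followed by the Cauchy-Schwarz inequality, gives
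\[
\|\nu_2^\eps-\nu_2^{\eps,T}\|^2\le\exp\Big(2\osc R_T+\int_0^Tb_{2,t}^2\dd t\Big)-1 .
\]
By~\eqref{eq:R}, \eqref{eq:gain} and~\eqref{eq:force}, the exponent is at most
\[
c'\int_0^T\big(1+t^{2-2\kappa}+t^{1/2-\kappa}\big)\dd t .
\]
This tends to zero as $T\to0$, uniformly in $\eps$.

\emph{Convergence at a fixed scale.} The field $\varphi_T$ has a smooth covariance, and thus a $C^1$ version. Let $\mathcal D\equiv\Sbeta\times[-a,a]$, where $[-a,a]$ contains the $1$-neighbourhood of $\operatorname{supp}g$, and fix $\phi\in C^1(\mathcal D)$. As $\eps\to0$, the number $A_T$ converges, $\Gamma_T(\x)$ converges for $\x\ne0$, and $\phi^\eps\to\phi$ on $\Sbeta\times\operatorname{supp}g$.

Consider the terms of $\widehat V_T(\phi)-\widehat V_T(0)$ in~\eqref{eq:cumulants}. Except for the neutral pair, their kernels are bounded or, by Lemma~\ref{lem:three}, uniformly integrable. These terms converge, and are bounded uniformly in $\phi$ and $\eps$. After summing over its two orientations, the neutral pair has an integrand proportional to
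\[
g(x)g(y)\big(e^{\Gamma_T(\x-\y)}-1\big)\big(1-\cos\alpha(\phi^\eps(\x)-\phi^\eps(\y))\big).
\]
This is dominated on $\mathcal D^2$ by the integrable function $c'\|\phi\|_{C^1(\mathcal D)}|\x-\y|^{1-2\kappa}$. Therefore $\widehat V_T(\phi)-\widehat V_T(0)$ converges, and its modulus is at most $c_T(1+\|\phi\|_{C^1(\mathcal D)})$, with $c_T$ independent of $\eps$. By Fernique's theorem and dominated convergence, $\varrho_T^\eps$ converges in $L^1(\PP)$. Thus $\nu_2^{\eps,T}$ converges in total variation.

The two steps show that $\nu_2^\eps$ is Cauchy in total variation. By~\eqref{eq:FKrenyi} and the inequality $|\sqrt a-\sqrt b|^2\le|a-b|$, the vectors $\Phi_\eps\equiv\Phi_{K_\eps}$ converge to a unit vector $\Phi$ in the natural cone. Hence $\omega_{K_\eps}\to\omega_*\equiv(\Phi,\,\cdot\,\Phi)$ in norm.

\emph{Entropies and faithfulness.} For $A\in\vN$,
\[
\Delta_{\Phi_\eps,\Omega}^{1/2}A\Omega=JA^*\Phi_\eps\longrightarrow JA^*\Phi=\Delta_{\Phi,\Omega}^{1/2}A\Omega .
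\]
Convergence on a common core implies strong resolvent convergence~\cite[Theorem~VIII.25]{RS}. The spectral measures of these operators in $\Omega$ therefore converge weakly. Their second moments equal $1$, so their moments of order $2(1-s)<2$ converge. In other words, $Q_s(\omega|\omega_{K_\eps})\to Q_s(\omega|\omega_*)$ for $0<s<1$. By~\eqref{eq:renyi},
\[
0\le-\log Q_s(\omega|\omega_*)\le c'(1-s)\Lambda_0(1-s)=c'\int_0^1\min\{1-s,r\}\,r^{1-2\kappa}\dd r .
\]
The right-hand side vanishes as $s\uparrow1$, because $\kappa<3/2$. On the other hand, $Q_s(\omega|\omega_*)\to(\Omega,e\,\Omega)$, where $e$ is the support projection of $\Delta_{\Phi,\Omega}$. This projection is the support of $\omega_*$ in $\vN$~\cite{Ar}. Thus $\omega(e)=1$, and so $e=1$. This proves that $\omega_*$ is faithful.

For $s<1$, the bounds~\eqref{eq:renyi} pass to the limit, in both orderings by the symmetry of $Q_s$. The case $s=1$ follows by monotonicity.

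\emph{Dynamics.} Since $\Delta_{\Phi,\Omega}$ is injective, we can define $H\equiv-\beta^{-1}\log\Delta_{\Phi,\Omega}$. The function $\lambda\mapsto\lambda^{-2it/\beta}$ is bounded, and continuous away from $0$, which is not an eigenvalue of $\Delta^{1/2}_{\Phi,\Omega}$. The strong resolvent convergence above and Prop.~\ref{prop:KL} thus give
\[
e^{it(L+K_\eps+\beta^{-1}\log Z)}=\Delta_{\Phi_\eps,\Omega}^{-it/\beta}\longrightarrow e^{itH}
\]
strongly for every $t$. This is equivalent to strong resolvent convergence of the generators. Finally, $\Delta_{\Phi,\Omega}^{it}$ implements the modular group of $\omega_*$ on $\vN$~\cite{Ar}, which gives the KMS property.
\end{proof}

\subsection{Loss of regularity for $\alpha^2\ge6\pi$}

\begin{proof}[Proof of Theorem~\ref{thm:state}(2)]
Let $K\equiv K_\eps$, and consider the admissible perturbation
\[
K'(\varphi)\equiv K(\varphi-p)-\varphi(0,\h^2p)+\tfrac12(p,\h^2p).
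\]
Regard $p$ as a function on $\Mb$ which does not depend on $\tau$. By the Cameron-Martin theorem, $Z'=Z$, and $\nu'$ is the law of $\varphi+p$ under $\nu$.

Let $\Delta$ be the modular operator of $\Phi_K$, and put $\Psi\equiv W_pJW_pJ\Phi_K$. Since $\Delta^{1/2}$ is positive and fixes $\Phi_K$,
\[
|\omega_K(W_p)|^2\le(W_p^*\Phi_K,\Delta^{1/2}W_p^*\Phi_K)=(\Phi_K,\Psi).
\]
For real $F_1,F_2\in\vN^+$, we have
\[
(\Psi,F_1JF_2J\Psi)=\big(\Phi_K,(W_p^*F_1W_p)\,J(W_p^*F_2W_p)J\,\Phi_K\big).
\]
By Prop.~\ref{prop:KL}, the measure $|\Psi|^2\mu_2$ is therefore the image of $\nu_2$ under translation of both slices by $p$. This means that $|\Psi|=\Phi_{K'}$. The Markov property and Prop.~\ref{prop:chess} give, for even $n$,
\begin{equation}\label{eq:weylchess}
|\omega_K(W_p)|^2\le(\Phi_K,\Phi_{K'})=\mathcal Z([0,\beta/2])\le\mathcal Z(E_n)^{2/n}.
\end{equation}

Let $j\equiv1_{E_n}\otimes\h^2p$. A second Cameron-Martin shift removes the linear term:
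\[
\mathcal Z(E_n)=Z^{-1}e^{\frac12(j,Cj)-\frac\beta4(p,\h^2p)}\,\E e^{-V^G},\qquad G\equiv zge^{i\vartheta},\quad\vartheta\equiv\alpha\big((Cj)^\eps-1_{E_n}p^\eps\big).
\]
The exponential prefactor is at most $1$, because $C\le\h^{-2}$. Moreover, $|\E V^G|\le c'$, and
\[
\Var V^G=\frac{A_\infty^2}2\operatorname{Re}\iint\Big[G(\x)\overline{G(\y)}\big(e^{\Gamma_\infty(\x-\y)}-1\big)+G(\x)G(\y)\big(e^{-\Gamma_\infty(\x-\y)}-1\big)\Big]\dd\x\dd\y .
\]
The second summand contributes at most $c'$ in modulus. Applying~\eqref{eq:second} to $V$ and to $V^G$, we obtain
\[
-\log\mathcal Z(E_n)\ge\frac{z^2A_\infty^2}4\iint g(x)g(y)\big(1-\cos(\vartheta(\x)-\vartheta(\y))\big)\big(e^{\Gamma_\infty(\x-\y)}-1\big)\dd\x\dd\y-c'\mathcal R_\eps .
\]

Choose $x_0$ with $g(x_0)>0$ and $e^{i\alpha p(x_0)}\ne1$. The function $(Cj)^\eps$ has Lipschitz constant at most $\|\nabla C\|_1\|\h^2p\|_\infty$, uniformly in $n$ and $\eps$. We can thus fix a small interval $X\ni x_0$ and a small $r_0>0$ with the following property. For small $\eps$, if $\x\in E_n\times X$, $\y\in E_n^c\times X$ and $|\x-\y|\le r_0$, then $\vartheta(\y)-\vartheta(\x)$ is so close to $\alpha p(x_0)$ that
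\[
g(x)g(y)\big(1-\cos(\vartheta(\x)-\vartheta(\y))\big)\ge c .
\]
The integrand is non-negative everywhere, and $e^{\Gamma_\infty}\ge\cosh\Gamma_\infty$. Lemma~\ref{lem:interface} therefore gives
\[
-\log\mathcal Z(E_n)\ge c\Lambda_\eps(1/n)-c'\mathcal R_\eps .
\]
With $n$ chosen as in~\eqref{eq:choice}, the bound~\eqref{eq:weylchess} yields~\eqref{eq:weyl}.

Now fix $p$ with $g(x_0)p(x_0)\ne0$. By~\eqref{eq:weyl}, $\omega_{K_\eps}(W_{\lambda p})\to0$ for every $\lambda$ outside a discrete set. For any limit point $\omega'$, the function $\lambda\mapsto\omega'(W_{\lambda p})$ is thus discontinuous at $0$. Hence $\omega'$ is non-regular.

Finally, write $W_{\lambda p}=e^{-i\lambda\pi(p)}$ and set $B_a\equiv e^{-a\pi(p)^2}$ for $a>0$. This operator satisfies $0\le B_a\le1$, and it is a Gaussian average of the $W_{\lambda p}$. By dominated convergence, $\omega_{K_\eps}(B_a)\to0$ as $\eps\to0$. For a normal state $\psi$, we have $\psi(B_a)\to1$ as $a\to0$. Testing on $2B_a-1$ gives $\|\omega_{K_\eps}-\psi\|\to2$.
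\end{proof}

\end{document}
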